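\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Td}{\widehat{\mathbb T}_N^{\,\circ}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ascr}{\mathscr A}
\newcommand{\Cscr}{\mathscr C}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ahat}{\widehat{\mathcal A}}
\newcommand{\cbX}{\boldsymbol{\mathcal X}}
\newcommand{\cbM}{\boldsymbol{\mathcal M}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Finite range decomposition by repeated squaring]
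{Finite range decomposition for gradient Gaussian measures by repeated squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Koteck\'y and M\"uller proved that the covariance of a gradient Gaussian
vector field on a discrete torus splits into positive definite pieces of range
$\sim L^k$, which obey the expected scaling bounds and are analytic in the
coefficients, uniformly in the scale. We derive this theorem from one explicit
recursion: square the error of an approximate inverse, then correct it by a tent
function at the next scale. The proof is elementary and applies to every integer
$L\ge3$.
\end{abstract}

\keywords{Gradient Gaussian field, finite range decomposition, Newton iteration,
Fourier multiplier}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Adams, Koteck\'y and M\"uller
\cite{AKM13} on the Green function $\Ccal_A$ of an elliptic system
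$\Ascr=\nabla^*A\nabla$ on the torus $(\Z/L^N\Z)^d$, $d\ge2$. The theorem splits
$\Ccal_A$ into positive definite kernels $\Ccal_{A,k}$ of range $\frac12L^k$ and a
remainder at the scale of the torus. It bounds all their discrete derivatives
uniformly in $N$ (Theorem~\ref{T:fixed}). It also makes them analytic on the whole
cone of positive definite $A$, with a radius of convergence independent of $k$ and
$N$ (Theorem~\ref{T:family}).

In probabilistic terms, the Gaussian field with covariance $\Ccal_A$ becomes a sum
of independent fields, and the gradients of the $k$th field are independent over
distances larger than about $L^k$. Renormalisation group arguments integrate out
these fields one at a time. For anisotropic models the coefficient $A$ has to be
tuned in the course of the argument, and so its effect on each piece must be
controlled.

Hainzl and Seiringer \cite{HS02} represented radial functions as superpositions of
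tent functions. The lattice Laplacian was treated by Brydges, Guadagni and Mitter
\cite{BGM04}, who averaged the solutions of Dirichlet problems in cubes. Their
method was developed in \cite{BT06}, and it underlies both \cite{AKM13} and the
extension to variable coefficients in \cite{Run15}. In \cite{AKM13} the Dirichlet
problems are estimated through the Poincar\'e inequality and boundary layer
cut-offs, once for real $A$ and once more for complex $A$.

The simplest earlier method known to us is Bauerschmidt's \cite{Bau13}; see also
\cite[Chapter~3]{BBS19} and the refinements in \cite{Buc18,BPR22,Sch22}. It starts
from a nonnegative function with compactly supported Fourier transform. Poisson
summation and Chebyshev polynomials then express $\Ascr^{-1}$ as an integral of
nonnegative polynomials in $\Ascr$. In the resulting statements
(\cite[Example~1.3]{Bau13}, \cite[Theorem~2.3]{Buc18}) the decomposition depends on
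a prescribed upper bound for $A$, and the $j$th derivative in $A$ is bounded with a
constant whose growth in $j$ is not specified. These statements therefore do not
contain Theorem~\ref{T:family}.

The construction below needs neither Dirichlet problems nor this special function
theory. We build approximate inverses $G_n$ of $\Ascr$ whose errors
$M_n=1-G_n\Ascr$ satisfy
\begin{equation}\label{E:idea}
M_0=1,\qquad M_{n+1}=(1-K_n\Ascr)\,M_n^2 .
\end{equation}
Here $K_n$ is convolution with a tent function of width $3^n$, multiplied by a
constant matrix. All factors are polynomials in one normalised operator and lie
between $0$ and $1$, which gives positivity. The factor $1-K_n\Ascr$ only has to
damp frequencies of order $3^{-n}$ by some fixed amount, because the later
squarings turn any fixed damping into decay faster than every power. Squaring
doubles the range while the scale triples, so the range stays of order $3^n$.
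Finally, the damping comes from the triangle inequality and hence persists in the
complex plane. One estimate thus gives both regularity and analyticity.

Several ingredients are borrowed. Telescoping over products of local smoothing
operators goes back to \cite{BGM04,BT06}. Reading off positivity from a scalar
function, and the range from a degree, is the idea of \cite{Bau13}. The summation
over Fourier shells and the use of Cauchy's estimate in $A$ follow \cite{AKM13}.
In numerical analysis, $M\mapsto M^2$ is the Newton--Schulz iteration \cite{Sch33},
and $1-K_n\Ascr$ is a coarse grid correction \cite{Hac85}, made translation
invariant as in \cite{FM88}. What we add is the combination \eqref{E:idea} and the
observation that it proves the whole theorem. No result of these works is used in
the proof.

Section~\ref{S:results} states the two theorems. Section~\ref{S:construction}
defines the decomposition and establishes positivity and finite range. The kernels
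are estimated in Section~\ref{S:fixed}, and Section~\ref{S:analytic} passes to
complex $A$.

\section{Notation and main results}\label{S:results}

Fix integers $d\ge2$, $m\ge1$, $L\ge3$ and $N\ge1$. Let $\T_N=(\Z/L^N\Z)^d$, with
the distance $\rho_\infty$ induced by the maximum norm. We write $\cbX_N$ and
$\cbM_N$ for the spaces of functions on $\T_N$ with sum zero and values in $\R^m$
and $\R^{m\times m}$, respectively. The space $\cbX_N$ carries the $\ell_2$ scalar
product. Each kernel $\Kcal\in\cbM_N$ induces the translation invariant operator
$\varphi\mapsto\sum_y\Kcal(\cdot-y)\varphi(y)$ on $\cbX_N$. Norms of matrices are
operator norms, and inequalities between Hermitian matrices refer to their
quadratic forms.

For $\mu=1,\dots,d$ put
\[
\nabla_\mu\varphi(x)=\varphi(x+e_\mu)-\varphi(x),\qquad
\nabla_\mu^*\varphi(x)=\varphi(x-e_\mu)-\varphi(x),
\]
and let $\nabla^\alpha=\prod_\mu\nabla_\mu^{\alpha_\mu}$ for a multiindex $\alpha$.
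Let $U$ be the cone of symmetric positive definite linear maps of
$\R^{m\times d}$. We view $A\in U$ as a $d\times d$ array of $m\times m$ blocks
$A_{\mu\nu}$. The operator
\[
\Ascr=\nabla^*A\nabla=\sum_{\mu,\nu}\nabla_\mu^*A_{\mu\nu}\nabla_\nu
\]
is positive definite on $\cbX_N$. Its inverse is denoted by $\Cscr_A$, and the
kernel of the inverse by $\Ccal_A\in\cbM_N$. Finally, set $\Lambda_\alpha=\log L$
if $d=2$ and $\alpha=0$, and $\Lambda_\alpha=1$ in all other cases.

\begin{theorem}\label{T:fixed}
For every $A\in U$ there are kernels $\Ccal_{A,1},\dots,\Ccal_{A,N+1}\in\cbM_N$
with the following properties.
\begin{enumerate}
\item[(i)] The induced operators $\Cscr_{A,k}$ are symmetric and positive definite
on $\cbX_N$, and $\Cscr_A=\sum_{k=1}^{N+1}\Cscr_{A,k}$.
\item[(ii)] For $k\le N$, the kernel $\Ccal_{A,k}$ is constant on
$\{x:\rho_\infty(x,0)\ge\frac12L^k\}$.
\item[(iii)] If $0<c_0\le A\le\kappa c_0$, then for all $\alpha$, all $x\in\T_N$
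and all $k\le N+1$,
\begin{equation}\label{E:bound}
\norm{\nabla^\alpha\Ccal_{A,k}(x)}\le
\frac{C_\alpha(d,\kappa)}{c_0}\,\Lambda_\alpha\,L^{-(k-1)(d-2+|\alpha|)} .
\end{equation}
The constant $C_\alpha(d,\kappa)$ depends only on $\alpha$, $d$ and $\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:family}
The kernels of Theorem~\ref{T:fixed} can be chosen so that each map
$A\mapsto\Ccal_{A,k}$ is real-analytic on $U$ and the following holds. If
$A_0\in U$ and $0<c_0\le A_0\le\kappa c_0$, then for all $j\ge0$, all $\alpha$, all
$x\in\T_N$ and all $k\le N+1$,
\begin{equation}\label{E:family}
\sup_{\norm{\dot A}\le1}
\bigl\|\nabla^\alpha D_A^j\Ccal_{A_0,k}(x)(\dot A,\dots,\dot A)\bigr\|
\le\frac{C_\alpha(d,\kappa)}{c_0}\Bigl(\frac2{c_0}\Bigr)^{j}j!\,
\Lambda_\alpha\,L^{-(k-1)(d-2+|\alpha|)} .
\end{equation}
\end{theorem}

These are Theorems~2.1 and~2.2 of \cite{AKM13}, in a slightly stronger form. There
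$L$ is odd, the second theorem is stated for $L\ge16$, and a power
$L^{\eta(\alpha,d)}$ stands in place of $\Lambda_\alpha$. (The factor
$\Lambda_\alpha$ is the one found in \cite{Buc18}.) The prefactor is written
$C_\alpha(d)$ in \cite{AKM13}, but it depends on $c_0$ and $\norm{A_0}$ there as
well, through Lemmas~4.1 and~5.5 of that paper. Remark~\ref{R:constants} shows that
no decomposition can avoid this dependence.

\section{Construction of the decomposition}\label{S:construction}

We define the kernels through their Fourier multipliers
$\widehat\Kcal(p)=\sum_x\e^{-\ii\langle p,x\rangle}\Kcal(x)$. Let $\Td$ be the set
of nonzero points of $(2\pi L^{-N}\Z)^d\cap(-\pi,\pi]^d$. A kernel with sum zero is
recovered by
\begin{equation}\label{E:inverse}
\Kcal(x)=L^{-Nd}\sum_{p\in\Td}\e^{\ii\langle p,x\rangle}\widehat\Kcal(p).
\end{equation}
A kernel in $\cbM_N$ induces a symmetric positive definite operator if
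$\widehat\Kcal(p)$ is Hermitian and positive definite for every $p\in\Td$. The
multipliers of $\nabla_\mu$, $\nabla^*\nabla$ and $\Ascr$ are
\[
q_\mu=\e^{\ii p_\mu}-1,\qquad \lambda=|q|^2,\qquad
\Ahat=\sum_{\mu,\nu}\overline{q_\mu}\,A_{\mu\nu}\,q_\nu .
\]
Here and below $p\in\Td$, and we often omit it from the notation. We shall use
\begin{equation}\label{E:sine}
\tfrac2\pi|t|\le|\e^{\ii t}-1|\le|t|\qquad\text{for }|t|\le\pi .
\end{equation}

We begin with the multipliers of the tent functions. For $n\ge0$ let
$l_n=\frac12(3^n+1)$ and
\begin{equation}\label{E:tent}
u_n(p)=\frac{l_n^2}{4d}\prod_{\mu=1}^dF_{l_n}(p_\mu),\qquad\text{where}\quad
F_l(t)=\Bigl|\frac1l\sum_{s=0}^{l-1}\e^{\ii st}\Bigr|^2 .
\end{equation}
Put $w_n=\lambda u_n$, and divide $\Td$ into the shells
\[
\Sigma_n=\{p\in\Td:\pi3^{-n-1}<|p|_\infty\le\pi3^{-n}\},\qquad n\ge0 .
\]

\begin{lemma}\label{L:tent}
We have $0\le u_n\le9^n$ and $0\le w_n\le1$. On $\Sigma_n$ we have
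$w_n\ge\gamma:=(2/\pi)^{2d}/(36d)$.
\end{lemma}

\begin{proof}
The upper bounds follow from $l_n\le3^n$, $F_l\le1$ and
\[
l^2|q_\mu|^2F_l(p_\mu)=|\e^{\ii lp_\mu}-1|^2\le4 .
\]
On $\Sigma_n$ we have $\pi/6\le l_n|p|_\infty\le\pi$. The same identity and
\eqref{E:sine} then give $F_{l_n}(p_\mu)\ge(2/\pi)^2$ for each $\mu$, and
\eqref{E:sine} gives $l_n^2\lambda\ge1/9$.
\end{proof}

For each $p$, define polynomials in a scalar variable $\zeta$ by $P_0=1$, $Q_0=0$
and
\begin{equation}\label{E:recursion}
P_{n+1}=(1-w_n\zeta)P_n^2,\qquad Q_{n+1}=Q_n+P_n\,(Q_n+u_nP_n).
\end{equation}
They are related by
\begin{equation}\label{E:PQ}
\lambda\zeta\,Q_n=1-P_n .
\end{equation}
Indeed, if this holds for $n$, then
$\lambda\zeta Q_{n+1}=(1+P_n)(1-P_n)+w_n\zeta P_n^2=1-P_{n+1}$.

To pass from base $3$ to base $L$, define integers $n_k$ by
$3^{n_k}\le L^k<3^{n_k+1}$ for $0\le k\le N$. Since $L\ge3$, we have
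$0=n_0<n_1<\dots<n_N$. Set
\begin{equation}\label{E:fk}
f_k=Q_{n_k}-Q_{n_{k-1}}=\frac{P_{n_{k-1}}-P_{n_k}}{\lambda\zeta}
\quad(1\le k\le N),\qquad
f_{N+1}=\frac{P_{n_N}}{\lambda\zeta}.
\end{equation}
These functions add up to $1/(\lambda\zeta)$.

It remains to substitute a matrix for $\zeta$. Consider the $m\times m$ matrices
\[
S=6\sum_{\mu=1}^dA_{\mu\mu},\qquad B=\lambda^{-1}\Ahat,\qquad X=S^{-1}B .
\]
The matrix $S$ serves as an upper bound for $B$ that is linear in $A$ and
independent of $p$. We define $\Ccal_{A,k}$ by \eqref{E:inverse} and
\begin{equation}\label{E:def}
\widehat\Ccal_{A,k}(p)=f_k(X)\,S^{-1},\qquad k=1,\dots,N+1 .
\end{equation}
This makes sense for every linear map $A$ of $\C^{m\times d}$ for which $S$ and all
$B(p)$ are invertible. We call such maps \emph{admissible}. The kernels are
rational functions of $A$, holomorphic on the open set of admissible maps.

For $a\in\C^m$ we have
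\begin{equation}\label{E:forms}
\langle Ba,a\rangle=\frac{\langle A(a\otimes q),a\otimes q\rangle}{|q|^2},\qquad
\langle Sa,a\rangle=6\sum_\mu\langle A(a\otimes e_\mu),a\otimes e_\mu\rangle .
\end{equation}
If $A\in U$, the triangle and Cauchy--Schwarz inequalities give
$|A^{1/2}(a\otimes q)|^2\le|q|^2\sum_\mu|A^{1/2}(a\otimes e_\mu)|^2$. Therefore
\begin{equation}\label{E:BS}
c_0\le B\le\tfrac16S\le d\kappa c_0\qquad\text{whenever }0<c_0\le A\le\kappa c_0 .
\end{equation}
In particular every $A\in U$ is admissible. For such $A$ the matrix
$Y=S^{-1/2}BS^{-1/2}$ is Hermitian, with spectrum in $[\frac1{6d\kappa},\frac16]$.
Since $X=S^{-1/2}YS^{1/2}$, every Laurent polynomial $f$ satisfies
\begin{equation}\label{E:symm}
f(X)\,S^{-1}=S^{-1/2}f(Y)\,S^{-1/2}.
\end{equation}

\begin{prop}\label{P:frd}
For $A\in U$ the kernels $\Ccal_{A,k}$ belong to $\cbM_N$ and satisfy
{\rm(i)} and {\rm(ii)} of Theorem~\ref{T:fixed}.
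\end{prop}

\begin{proof}
\emph{Sum.} The multipliers \eqref{E:def} add up to
$(\lambda X)^{-1}S^{-1}=\Ahat^{-1}$.

\emph{Range.} Say that a function of $p$ has degree at most $r$ if it equals
$\sum_{|y|_\infty\le r}T_y\,\e^{-\ii\langle p,y\rangle}$ with $y\in\Z^d$ and real
matrices $T_y$. Then $\Ahat$ has degree at most $1$, and $u_n$ has degree at most
$r_n:=l_n-1=\frac12(3^n-1)$. By \eqref{E:recursion}, the matrices $M_n=P_n(X)$ and
$G_n=Q_n(X)S^{-1}$ satisfy $M_0=1$, $G_0=0$ and
\[
M_{n+1}=(1-u_nS^{-1}\Ahat\,)M_n^2,\qquad
G_{n+1}=G_n+M_nG_n+u_nM_n^2S^{-1}.
\]
Since $r_{n+1}=3r_n+1$, induction shows that $M_n$ and $G_n$ have degree at most
$r_n$. For $k\le N$ the multiplier $\widehat\Ccal_{A,k}=G_{n_k}-G_{n_{k-1}}$ thus
has degree at most $r_{n_k}<\frac12L^k$. If $T_y$ are its coefficients and
$\delta_{x,y}$ is the Kronecker symbol on $\T_N$, then \eqref{E:inverse} gives
\[
\Ccal_{A,k}(x)=\sum_{|y|_\infty<L^k/2}T_y\,\bigl(\delta_{x,y}-L^{-Nd}\bigr).
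\]
This proves (ii). It also shows that these kernels are real, and hence so is
$\Ccal_{A,N+1}=\Ccal_A-\sum_{k\le N}\Ccal_{A,k}$.

\emph{Positivity.} Let $0<\zeta<1$. Then $0<1-w_n\zeta\le1$, and the second
inequality is strict for $n=0$ because $w_0=\lambda/(4d)>0$. By
\eqref{E:recursion}, $1=P_0>P_1>P_2>\dots>0$. So every $f_k$ is strictly positive
on $(0,1)$, and \eqref{E:symm} shows that $\widehat\Ccal_{A,k}(p)$ is Hermitian and
positive definite.
\end{proof}

\section{Estimates for fixed $A$}\label{S:fixed}

Fix $c_0>0$ and $\kappa\ge1$. We estimate the scalar functions $f_k$ on the disc
\[
D=\{\zeta\in\C:|1-\zeta|\le1-\delta\},\qquad\delta=\frac1{144\,d\kappa},
\]
and write $\norm f_D=\max_D|f|$. For real $A$ an interval would be enough, but the
disc takes no extra work and will be needed in Section~\ref{S:analytic}.

\begin{lemma}\label{L:scalar}
For all $\alpha$ and $k=1,\dots,N+1$,
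\[
L^{-Nd}\sum_{p\in\Td}|p|_\infty^{|\alpha|}\,\norm{f_k}_D
\le C\,\Lambda_\alpha\,L^{-(k-1)(d-2+|\alpha|)},
\]
where $C$ depends only on $\alpha$, $d$ and $\kappa$.
\end{lemma}

\begin{proof}
For $\zeta\in D$, the triangle inequality and $0\le w_n\le1$ give
\[
|1-w_n\zeta|\le(1-w_n)+w_n|1-\zeta|\le1-\delta w_n .
\]
Hence $\norm{P_{n+1}}_D\le(1-\delta w_n)\norm{P_n}_D^2$. With
$\theta=1-\delta\gamma<1$, Lemma~\ref{L:tent} yields
\begin{equation}\label{E:decay}
\norm{P_n}_D\le1\ \text{ for all }p,\qquad
\norm{P_n}_D\le\theta^{2^{h-1}}\ \text{ for }p\in\Sigma_{n-h},\ 1\le h\le n .
\end{equation}
For any $R>0$, at most $(3R)^d$ nonzero points of $\Z^d$ have maximum norm at most
$R$. So at most $(\frac32)^d3^{-nd}L^{Nd}$ points of $\Td$ satisfy
$|p|_\infty\le\pi3^{-n}$. Summing over this set and over the shells
$\Sigma_{n-1},\dots,\Sigma_0$, we obtain
\begin{equation}\label{E:shells}
\begin{split}
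L^{-Nd}\sum_{p\in\Td}|p|_\infty^{|\alpha|}\norm{P_n}_D
&\le(\tfrac32)^d\pi^{|\alpha|}\,3^{-n(d+|\alpha|)}
\Bigl(1+\sum_{h=1}^\infty3^{h(d+|\alpha|)}\theta^{2^{h-1}}\Bigr)\\
&=:C'\,3^{-n(d+|\alpha|)} .
\end{split}
\end{equation}
The series converges, and $C'$ depends only on $\alpha$, $d$ and $\kappa$.

Next we compare $f_k$ with the $P_n$. By \eqref{E:recursion},
$\norm{Q_{n+1}}_D\le2\norm{Q_n}_D+9^n$. Thus $\norm{Q_n}_D\le9^n$, and
$\norm{Q_{n+1}-Q_n}_D\le2\cdot9^n\norm{P_n}_D$. For $f_{N+1}$ we use that
$|\zeta|\ge\delta$ on $D$, and that $\lambda\ge16L^{-2N}\ge9^{-n_N}$ on $\Td$ by
\eqref{E:sine}. With the convention $n_{N+1}=n_N+1$, it follows that
\[
\norm{f_k}_D\le\delta^{-1}\sum_{n_{k-1}\le n<n_k}9^n\norm{P_n}_D,
\qquad k=1,\dots,N+1 .
\]
By \eqref{E:shells}, the quantity to be estimated is therefore at most
\[
C'\delta^{-1}\sum_{n_{k-1}\le n<n_k}3^{-n\beta},\qquad\beta=d-2+|\alpha| .
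\]
If $\beta\ge1$, the last sum is at most
$2\cdot3^{-n_{k-1}\beta}\le2\cdot3^\beta L^{-(k-1)\beta}$. If $\beta=0$, it equals
$n_k-n_{k-1}\le1+\log_3L\le2\log L$.
\end{proof}

\begin{prop}\label{P:kernel}
Let $A$ be admissible, and suppose that
\begin{equation}\label{E:calculus}
\norm{f(X)\,S^{-1}}\le\frac{\norm f_D}{c_0\delta}
\end{equation}
for all $p\in\Td$ and all Laurent polynomials $f$. Then \eqref{E:bound} holds.
\end{prop}

\begin{proof}
Since $|q_\mu|\le|p|_\infty$, formula \eqref{E:inverse} gives
\[
\norm{\nabla^\alpha\Ccal_{A,k}(x)}\le
L^{-Nd}\sum_{p\in\Td}|p|_\infty^{|\alpha|}\,\norm{f_k(X)S^{-1}} .
\]
Now apply \eqref{E:calculus} and Lemma~\ref{L:scalar}, and take
$C_\alpha(d,\kappa)=C/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fixed}]
Parts (i) and (ii) are Proposition~\ref{P:frd}. If $c_0\le A\le\kappa c_0$, then
the spectrum of $Y$ lies in $[\frac1{6d\kappa},\frac16]\subset D$, and $S\ge c_0$
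by \eqref{E:BS}. So \eqref{E:calculus} follows from \eqref{E:symm}, and
Proposition~\ref{P:kernel} gives (iii).
\end{proof}

\begin{remark}\label{R:constants}
For any decomposition, the prefactor in \eqref{E:bound} must depend on both $c_0$
and $\kappa$, even if $\Lambda_\alpha$ is replaced by a power of $L$. For $c_0$
this follows from $\Ccal_{tA}=t^{-1}\Ccal_A$. For $\kappa$, take $m=1$, $c_0=1$,
$A=\operatorname{diag}(1,t,\dots,t)$ with $t\ge1$, and $x=\frac12(L^N-1)e_2$ with
$L$ odd. As $t\to\infty$, the multiplier $|q_1|^2/\Ahat$ tends to $1$ on the first
coordinate axis and to $0$ elsewhere. Hence
\[
-\nabla_1^2\Ccal_A(x-e_1)=\nabla_1^*\nabla_1\Ccal_A(x)
\longrightarrow(L^N-1)L^{-Nd}.
\]
By (ii), only the pieces $k=N$ and $k=N+1$ contribute to the left side. A prefactor
independent of $\kappa$ would bound them by $O(L^{-Nd})$ for fixed $L$, which is a
contradiction for large $N$.
\end{remark}

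\section{Analytic dependence on $A$ and proof of Theorem~\ref{T:family}}
\label{S:analytic}

Lemma~\ref{L:scalar} does not involve $A$. So we only have to verify
\eqref{E:calculus} for complex coefficients, where $X$ need not be diagonalisable.
We use the standard bound of a resolvent in terms of the numerical range.

\begin{lemma}\label{L:complex}
Let $A_0\in U$ satisfy $c_0\le A_0\le\kappa c_0$, and let $A$ be a linear map of
$\C^{m\times d}$ with $\norm{A-A_0}\le c_0/2$. Then $A$ is admissible and satisfies
\eqref{E:calculus}.
\end{lemma}

\begin{proof}
Fix $p\in\Td$ and a unit vector $a\in\C^m$. Put $b=\langle Ba,a\rangle$ and
$s=\langle Sa,a\rangle$, and let $b_0$ and $s_0$ be the same quantities for $A_0$.
Every $F\in\C^{m\times d}$ satisfies
$|\langle(A-A_0)F,F\rangle|\le\frac12\langle A_0F,F\rangle$. Thus \eqref{E:forms}
and \eqref{E:BS} give
\[
|b-b_0|\le\tfrac12b_0,\qquad|s-s_0|\le\tfrac12s_0,\qquad
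c_0\le b_0\le\tfrac16s_0\le d\kappa c_0 .
\]
In particular $|s|\ge c_0$ for every $a$, so $S$ is invertible. The arguments of
$b$ and $s$ lie in $[-\frac\pi6,\frac\pi6]$. Hence the ratio $\omega=b/s$ satisfies
\[
\operatorname{Re}\omega\ge\tfrac12|\omega|,\qquad
8\delta=\frac1{18d\kappa}\le\frac{b_0}{3s_0}\le|\omega|
\le\frac{3b_0}{s_0}\le\frac12 .
\]
It follows that
\[
|1-\omega|^2\le1-|\omega|+|\omega|^2\le1-\tfrac12|\omega|\le(1-2\delta)^2 .
\]
If $|1-\zeta|\ge1-\delta$, we therefore have
\[
|(\zeta S-B)a|\ge|\zeta s-b|=|s|\,|\zeta-\omega|\ge c_0\delta .
\]
As $a$ was arbitrary, $\zeta S-B=S(\zeta-X)$ is invertible for these $\zeta$, and
its inverse has norm at most $1/(c_0\delta)$. The case $\zeta=0$ shows that $B$ is
invertible, so $A$ is admissible. Moreover the spectrum of $X$ lies in the interior
of $D$. Since $0\notin D$, Cauchy's formula applies to every Laurent polynomial $f$
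and gives
\[
f(X)\,S^{-1}=\frac1{2\pi\ii}\oint_{\partial D}f(\zeta)\,(\zeta S-B)^{-1}\,
\mathrm d\zeta .
\]
The contour has length less than $2\pi$, and \eqref{E:calculus} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:family}]
The definition \eqref{E:def} involves none of $c_0$, $\kappa$, $\alpha$ and $j$. It
is holomorphic on the set of admissible maps, which contains $U$. Hence
$A\mapsto\Ccal_{A,k}$ is real-analytic on $U$.

Let $\norm{\dot A}\le1$. By Lemma~\ref{L:complex}, the matrix-valued function
\[
g(z)=\nabla^\alpha\Ccal_{A_0+z\dot A,\,k}(x)
\]
is holomorphic in a neighbourhood of the disc $|z|\le c_0/2$. By the same lemma and
Proposition~\ref{P:kernel}, its norm on this disc is at most the right side of
\eqref{E:bound}. Cauchy's estimate
\[
\norm{g^{(j)}(0)}\le j!\,\Bigl(\frac2{c_0}\Bigr)^j\max_{|z|=c_0/2}\norm{g(z)}
\]
now gives \eqref{E:family}.
\end{proof}

\end{document}
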